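# An elementary computation of the resurgences of the Fermat and related configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumnicki, Harbourne, Nagel, Seceleanu, Szemberg and Tutaj-Gasińska showed that the Fermat ideal of $n^2+3$ points has resurgence $3/2$ and asymptotic resurgence $(n+1)/n$. We give a short, self-contained proof whose main step is a $3\times3$ determinant. It uses no free resolutions, regularity, cohomology or uniform containment theorem. The same argument proves their other two theorems, one of them with a hypothesis removed.

## 1. Introduction

Let $K$ be a field, let $R=K[x_0,\dots,x_N]$, and let $I\subset R$ be the ideal of a nonempty finite set $Z\subset\mathbf P^N(K)$. The symbolic power $I^{(m)}$ is generated by the forms vanishing to order at least $m$ at every point of $Z$. The *resurgence* [BH] and the *asymptotic resurgence* [GHV] are

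$$
\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\},\qquad
\widehat\rho(I)=\sup\{m/r: I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\}.
$$

Clearly $\widehat\rho(I)\le\rho(I)$. The *Waldschmidt constant* is $\widehat\alpha(I)=\lim_m\alpha(I^{(m)})/m$, where $\alpha$ denotes the least degree of a nonzero form in an ideal.

The main theorem of [D+] gave the first examples with $\widehat\rho\ne\rho$.

**Theorem A** ([D+, Theorem 2.1]). *Let $n\ge3$, and let $K$ be a field of characteristic not $2$ containing $n$ distinct $n$th roots of unity. Then the ideal*
$$I=\big(x(y^n-z^n),\ y(z^n-x^n),\ z(x^n-y^n)\big)\subset K[x,y,z]$$
*has $\rho(I)=3/2$ and $\widehat\rho(I)=(n+1)/n$.*

That paper contains two further theorems, which we also prove.

**Theorem B** ([D+, Theorem 2.2], where $\operatorname{reg}I=7$ is also assumed). *Let $I$ be the ideal of a configuration of $19$ distinct points as described in Section 4. If $I$ is generated by quintics and $I^{(3)}\not\subseteq I^2$, then $\rho(I)=3/2$ and $\widehat\rho(I)=5/4$.*

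**Theorem C** ([D+, Theorem 3.2]). *Let $K=\mathbf F_s$ and $N\ge2$, and let $I$ be the ideal of all but one of the points of $\mathbf P^N(K)$. Then $\rho(I)=\widehat\rho(I)=(N(s-1)+1)/s$ and $\widehat\alpha(I)=s$.*

### Previous proofs

The general strategy, which we keep, is due to Bocci and Harbourne [BH]. One shows that the forms in $I^{(m)}$ have large degree, and that forms of large degree in $I^{(r)}$ lie in $I^r$. The second step is the difficult one.

* The proof of Theorem A in [D+] computes $\operatorname{reg}I$ by the Hilbert–Burch theorem and applies Chardin's bound on the regularity of powers [C]. It treats $r=2$, $r=3$ and $r\ge4$ separately, quoting the containment theorem of [ELS, HH] for $r=2$. It obtains $\widehat\rho$ from [GHV]. Theorem B is proved in the same way. The proof of Theorem C uses linkage, basic double links and the regularity bound of [Ch, GGP].

* The shortest route to Theorem A that I know in the literature replaces Chardin's bound by Nagel and Seceleanu's formula $\operatorname{reg}I^r=(n+1)r+n-1$ for $r\ge2$ [NS, Section 2]. To obtain it, they quote a theorem on ideals of linear type, deduce that the Rees algebra is a complete intersection, and extract free resolutions of all the powers $I^r$.

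* Over $\mathbf C$, Ein, Hà and Lazarsfeld [EHL] treat any smooth variety whose ideal is generated in degrees at most $d$. Using Nakano vanishing, they show that $I^{(r)}$ and $I^r$ agree in degrees at least $rd+N(d-1)$.

### What is new

The contribution is the proof, and chiefly Lemma 1. It shows by linear algebra, for any finite set of points over any field, that $I^{(r)}$ and $I^r$ agree in degrees at least
$$(r-1)d+N(d-1).$$
This is smaller by $d$ than the bound just quoted from [EHL]. For three generators of equal degree in the plane, it is the sharp bound that follows from the resolutions in [NS]. I know no reference for the general statement or for the proof given here.

Lemma 1 replaces the machinery listed above and removes the case distinctions. Theorem A is proved in Sections 2 and 3. No proof below depends on a cited result; the references serve only to give credit.

## 2. Two lemmas

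**Lemma 1.** *Let the ideal $I$ of a finite set $Z\subset\mathbf P^N(K)$ be generated by forms $f_1,\dots,f_k$ of degree at most $d$. Then every form $F\in I^{(r)}$ of degree $e\ge(r-1)d+N(d-1)$ lies in $I^r$.*

*Proof.* The case $r=1$ is trivial, so let $r\ge2$. By induction $F\in I^{r-1}$. Introduce variables $T_1,\dots,T_k$. Give $T_i$ weight $\deg f_i$ and each $x_i$ weight $1$. Then
$$F=P(f_1,\dots,f_k),$$
where $P\in R[T_1,\dots,T_k]$ is homogeneous of degree $r-1$ in $T$ and homogeneous of weight $e$.

Fix a coordinate vector for each $p\in Z$, and let $P_p\in K[T]$ be the result of evaluating the coefficients of $P$ at $p$. If every $P_p$ is zero, then the coefficients of $P$ lie in $I$, and so $F\in I^r$. It therefore suffices, given $p\in Z$, to alter $P$ so that $P_p$ becomes zero while $P(f)$ and all the other $P_{p'}$ are unchanged.

Choose coordinates with $p=(1,0,\dots,0)$. Write the column vector $f=(f_i)$ as
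$$f=x_1g_1+\dots+x_Ng_N,$$
where the $i$th entry of each column $g_1,\dots,g_N$ is a form of degree $\deg f_i-1$. Put $G=(g_1|\cdots|g_N)$. The rows of $G(p)$ are the linear parts of the $f_i$ in the chart $x_0=1$. So $G(p)$ has rank $N$, because $I$ contains $hx_1,\dots,hx_N$ for a form $h$ that vanishes on $Z\setminus\{p\}$ but not at $p$. Number the $f_i$ so that the first $N$ rows of $G(p)$ are independent.

For $N<j\le k$, let $L_j$ be the determinant formed by rows $1,\dots,N,j$ of the matrix
$$(\,g_1\,|\cdots|\,g_N\,|\,T\,).$$
It is linear in $T$, is homogeneous of weight at most $d+N(d-1)$, and has three properties.

**(a)** $L_j(f)=0$, since $f$ is a combination of the columns $g_i$.

**(b)** $(L_j)_{p'}=0$ for $p'\in Z\setminus\{p\}$, since $\sum_i x_i(p')g_i(p')=f(p')=0$ is a nontrivial relation among the columns $g_i(p')$.

**(c)** The linear forms $(L_j)_p$ cut out the column space $V\subseteq K^k$ of $G(p)$. Indeed, these $k-N$ forms vanish on $V$, and they are independent because $T_j$ occurs in $(L_j)_p$ and in none of the others.

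In the chart $x_0=1$, the part of $F=P(\sum x_ig_i)$ of degree $r-1$ is $P_p(\sum x_ig_i(p))$. This is the zero polynomial, since $F$ vanishes to order at least $r$ at $p$. In other words, $P_p$ restricts to the zero polynomial on $V$. By (c),
$$P_p=\sum_j (L_j)_p\,Q_j$$
for some forms $Q_j\in K[T]$ of degree $r-2$.

Every term of $L_jQ_j$ has weight at most $d+N(d-1)+(r-2)d\le e$. Multiply each monomial of $Q_j$ by a suitable power of $x_0$ to obtain $\widetilde Q_j$ such that $L_j\widetilde Q_j$ is homogeneous of weight $e$. Now replace $P$ by $P-\sum_jL_j\widetilde Q_j$. This makes $P_p$ zero. By (a) and (b), it changes neither $P(f)$ nor any other $P_{p'}$. ∎

For the Fermat ideal we have $N=2$ and $k=3$, so there is a single $3\times3$ determinant at each point. Expanding forms in a set of variables and taking the determinant of the coefficients is a classical device of elimination theory, going back to Sylvester.

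The second lemma is the standard Bézout descent, a version of which is used in [D+]. A *grid of order $n$* in $\mathbf P^1$ is a set of $n$ points. For $N\geq2$, a grid of order $n$ in $\mathbf P^N$ is a union $W_1\cup\dots\cup W_n$, where $W_i$ is a grid of order $n$ in a hyperplane $H_i$, and $W_i\cap H_j=\emptyset$ for $i\ne j$. For example, a product of $N$ sets of size $n$ in the affine space $K^N$ is a grid of order $n$.

**Lemma 2.** *A nonzero form vanishing to order at least $m$ at every point of a grid of order $n$ has degree at least $nm$.*

*Proof.* This is clear if $N=1$ or $m=0$. Otherwise, suppose the degree is less than $nm$. By induction on $N$, the form restricts to zero on each $H_i$. Dividing by the equations of these $n$ hyperplanes leaves a nonzero form of degree less than $n(m-1)$ that vanishes to order at least $m-1$ on the grid. This is impossible by induction on $m$. ∎

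## 3. The Fermat configurations

**Proposition 3.** *Let $Z\subset\mathbf P^2(K)$ be a finite set containing a grid of order $n\ge2$. Suppose that its ideal $I$ is generated by forms of degree $n+1$, and that $I^{(3)}$ contains a nonzero form $\Phi$ of degree $3n$. Then $\rho(I)\le3/2$ and $\widehat\rho(I)=(n+1)/n$.*

*Proof.* By Lemma 2, nonzero forms in $I^{(m)}$ have degree at least $nm$. So Lemma 1 gives $I^{(m)}\subseteq I^r$ whenever $nm\ge(r-1)(n+1)+2n$, that is, whenever
$$n(m-r-1)\ge r-1. \tag{1}$$
(Note that (1) forces $m>r$, so that $I^{(m)}\subseteq I^{(r)}$.)

If $m/r>3/2$, then $2(m-r-1)\ge r-1$, so (1) holds. Hence $\rho(I)\le3/2$.

If $m/r>(n+1)/n$, then (1) holds for the pair $(mt,rt)$ when $t$ is large. If $m/r<(n+1)/n$ and $t$ is large, then $\Phi^{\lceil mt/3\rceil}\in I^{(mt)}$ has degree at most $n(mt+2)<(n+1)rt$, so it is not in $I^{rt}$. Hence $\widehat\rho(I)=(n+1)/n$. ∎

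**Proof of Theorem A.** Put $a=y^n-z^n$, $b=z^n-x^n$ and $c=x^n-y^n$. Then $a+b+c=0$ and $I=(xa,yb,zc)$. Let $Z$ consist of the grid $\{(\zeta:\eta:1):\zeta^n=\eta^n=1\}$ and the three coordinate points. We check two known facts. The argument for the second is that of [DST, HS].

*The ideal of $Z$ is $I$.* Clearly $I$ vanishes on $Z$. Conversely, let a form $F$ vanish on $Z$. Its remainder on division by $a$ and $b$ has degree less than $n$ in each of $x$ and $y$ and vanishes on the grid, so it is zero. Thus $F=ua+vb$ with forms $u,v$.

Evaluating at $(0:1:0)$ and $(1:0:0)$ gives $u\in(x,z)$ and $v\in(y,z)$. Modulo $I$ we have $xa\equiv yb\equiv0$ and $zb\equiv-za$, so $F\equiv wza$ for a form $w$. Evaluating at $(0:0:1)$ gives $w\in(x,y)$. Since $xza\equiv0$ and $yza\equiv-yzb\equiv0$, we get $F\in I$.

*The form $\Phi=abc$ lies in $I^{(3)}$ but not in $I^2$.* All three factors vanish on the grid, and at each coordinate point one factor vanishes to order $n\ge3$. So $\Phi\in I^{(3)}$.

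Among products of two monomials occurring in $xa,yb,zc$, only $(zx^n)^2$ divides $x^{2n}z^n$, and only $(zy^n)^2$ divides $y^{2n}z^n$. Hence in any element of $I^2$ the coefficients of $x^{2n}z^n$ and $y^{2n}z^n$ agree: both equal the coefficient of $z^{n-2}$ in the multiplier of $(zc)^2$. In $abc$ they are $1$ and $-1$, which differ because $\operatorname{char}K\ne2$.

Thus $\rho(I)\ge3/2$, and Proposition 3 gives the rest. ∎

## 4. The nineteen points

The configuration of Theorem B comes from [Cz+]. In the labelling of [D+], it consists of $19$ distinct points $\mathsf A,\dots,\mathsf S$ of $\mathbf P^2(K)$. We use only that $\mathsf A,\mathsf B,\mathsf C$ are not collinear and that each of the following twelve sets is collinear:

$$
\begin{array}{llll}
\mathsf{ABDLQ}, & \mathsf{ACEIM}, & \mathsf{AFJPG}, & \mathsf{NSOR};\\
\mathsf{KBCFN}, & \mathsf{KDEJS}, & \mathsf{KLIPO}, & \mathsf{QMGR};\\
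\mathsf{HBEGO}, & \mathsf{HDIFR}, & \mathsf{HLMJN}, & \mathsf{QCPS}.
\end{array}
$$

**Proof of Theorem B.** Each point is listed three times, so the product of the twelve linear equations is a form of degree $12$ in $I^{(3)}$. By hypothesis $\rho(I)\ge3/2$. By Proposition 3, it remains only to find a grid of order $4$.

Omit $\mathsf A,\mathsf K,\mathsf H$. The three families above become the rows, the columns, and four disjoint transversals of the array

$$
\begin{matrix}
\mathsf B&\mathsf D&\mathsf L&\mathsf Q\\
\mathsf C&\mathsf E&\mathsf I&\mathsf M\\
\mathsf F&\mathsf J&\mathsf P&\mathsf G\\
\mathsf N&\mathsf S&\mathsf O&\mathsf R
\end{matrix}
$$

The rows form a grid unless some point $p$ of the array lies on the line $\ell$ of another row. Suppose this happens. The column and the transversal through $p$ each contain a point of that row, so both lie on $\ell$. They supply two distinct points of $\ell$ in each of the three rows not containing $p$, so those three rows all lie on $\ell$.

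Then two of the lines $\mathsf{AB},\mathsf{AC},\mathsf{AF}$ coincide. This is impossible, since $\mathsf B,\mathsf C,\mathsf F$ are distinct points of a line that misses $\mathsf A$. ∎

## 5. All points but one over a finite field

**Proof of Theorem C.** Let $q=(1,0,\dots,0)$ be the omitted point, let $Z=\mathbf P^N(K)\setminus\{q\}$, and put $d=N(s-1)+1$. Since $N\ge2$, we have $d\ge s+1$.

*Step 1: $I$ is generated in degrees at most $d$.*

It is classical that the ideal of all of $\mathbf P^N(K)$ is $J=(x_ix_j^s-x_i^sx_j: i<j)$. To see this, reduce a form modulo $J$ to a sum $F_0+\dots+F_N$, where $F_i\in x_iK[x_i,\dots,x_N]$ has degree less than $s$ in each of $x_{i+1},\dots,x_N$. If the sum is nonzero, take the largest $i$ with $F_i\ne0$, and set $x_0=\dots=x_{i-1}=0$ and $x_i=1$. The result is a nonzero polynomial of degree less than $s$ in each variable, so it does not vanish on all of $K^{N-i}$.

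The form $\delta=x_0\prod_{i=1}^N(x_0^{s-1}-x_i^{s-1})$ has degree $d$, lies in $I$, and satisfies $\delta(q)=1$. If $F\in I$ is a form of degree $e>d$, then $F-F(q)x_0^{e-d}\delta\in J$. This proves Step 1.

*Step 2: every form in $I^{(r)}$ of degree greater than $rd$ lies in $I^r$.*

The proof of Lemma 1 uses only that the $L_j$ are linear in $T$, are homogeneous of bounded weight, and satisfy (a)–(c). If their weights are at most $w$, it works for all $e\ge(r-2)d+w$. So it suffices to achieve $w=2d+1$.

Take as generators all the finitely many nonzero forms in $I$ of degree at most $d$. Given $p\in Z$, use for this step coordinates over $K$ with $p=(1,0,\dots,0)$. Number the generators so that
$$f_i=x_i\cdot x_0(x_i^{s-1}-x_0^{s-1})\qquad(1\le i\le N).$$
The first $N$ rows of $G$ can then be taken to form the diagonal matrix with entries $x_0(x_i^{s-1}-x_0^{s-1})$, which is invertible at $p$.

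Each coefficient of $L_j$ is, up to sign, a minor involving at least $N-1$ of these rows. So $x_0^{N-1}$ divides $L_j$. Replace $L_j$ by $L_j/x_0^{N-2}$. Properties (a) and (c) persist, as does (b) at points with $x_0\ne0$. At points with $x_0=0$, property (b) holds because the quotient is still divisible by $x_0$. The new weight is at most $Ns+d-(N-2)=2d+1$, as required.

*Step 3: every form in $I^r$ of degree less than $rd$ vanishes at $q$.*

It suffices to treat $r=1$, for which we use the Chevalley–Warning summation. After multiplying by a power of $x_0$, we may assume that $F\in I$ has degree $N(s-1)$. Then in each monomial of $F$ some variable has exponent less than $s-1$, so the values of that monomial on $K^{N+1}$ sum to zero. Hence
$$0=\sum_{v\in K^{N+1}}F(v)=\sum_{\lambda\in K^*}F(\lambda q)=-F(q).$$

*Step 4: conclusion.*

The complement of a $K$-hyperplane through $q$ is a grid of order $s$ contained in $Z$. So $\alpha(I^{(m)})\ge sm$ by Lemma 2. If $m/r>d/s$, then $m>r$ and $sm>rd$, and Step 2 gives $I^{(m)}\subseteq I^r$. Thus $\rho(I)\le d/s$.

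As in [D+], let
$$\Phi=\prod_{c\in K^N}(x_0+c_1x_1+\dots+c_Nx_N).$$
Exactly $s^{N-1}$ of its $s^N$ factors vanish at each point of $Z$, and none vanishes at $q$. So $\Phi^{\lceil m/s^{N-1}\rceil}$ lies in $I^{(m)}$, has degree less than $sm+s^N$, and does not vanish at $q$. In particular $\widehat\alpha(I)=s$.

If $m/r<d/s$, then $smt+s^N\le drt$ for large $t$, and Step 3 gives $I^{(mt)}\not\subseteq I^{rt}$. Therefore
$$d/s\le\widehat\rho(I)\le\rho(I)\le d/s.\qquad∎$$
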